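\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Stab}{{\rm Stab}^{\rm o}}
\newcommand{\rk}{{\rm rk}\,}
\newcommand{\OO}{{\rm O}}
\newcommand{\Co}{{C\!o}}
\newcommand{\kp}{{\mathcal P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\wH}{\widetilde H}

\begin{document}

\title[Symplectic autoequivalences and the Leech lattice]{On symplectic autoequivalences of K3 surfaces and the Leech lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a simpler proof of Huybrechts' theorem that the groups of symplectic autoequivalences of K3 surfaces fixing a stability condition are the subgroups of the Conway group $\Co_0$ that fix a sublattice of rank four pointwise. Two explicit constructions carry a group action between the Mukai lattice and the Leech lattice. They replace Nikulin's embedding theorems and Conway's description of the reflection group of ${\rm II}_{1,25}$.
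\end{abstract}

\maketitle

Finite groups acting symplectically on a K3 surface were classified by Mukai \cite{Mukai} in terms of the Mathieu group $M_{23}$. Kond\=o \cite{Kondo} explained the appearance of this group by moving the action to a Niemeier lattice. Gaberdiel, Hohenegger, and Volpato \cite{GHV} adapted his method to K3 sigma models, where the relevant lattice is the Leech lattice. From their result Huybrechts \cite[Thm.\ 0.1]{Huy} deduced the following theorem, which we shall prove by more elementary means.

\begin{thm}\label{thm:main} {\bf (Huybrechts)}
Let $G$ be a group. Then {\rm i)} holds if and only if {\rm ii)} does:\\
{\rm i)} There exist a complex projective K3 surface $X$, a stability condition $\sigma\in\Stab(X)$, and an embedding $G\hookrightarrow\Aut_s(\Db(X),\sigma)$.\\
{\rm ii)} There exists an embedding $G\hookrightarrow\Co_0=\OO(N)$ with $\rk N^G\geq4$.
\end{thm}

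In i), $\Stab(X)$ is Bridgeland's distinguished component of the stability manifold of $\Db(X)=\Db({\rm Coh}(X))$. The group $\Aut_s(\Db(X),\sigma)$ consists of the $\CC$-linear exact autoequivalences, up to isomorphism, that fix $\sigma$ and act trivially on $H^{2,0}(X)$.

As for ii), a \emph{Niemeier lattice} is a positive definite, even, unimodular lattice of rank $24$, and its \emph{roots} are its vectors of square $2$. The Leech lattice $N$ is the unique Niemeier lattice without roots \cite{Conway}. If $G$ acts on a lattice $M$, we write $M^G$ for the invariant lattice and $M_G:=(M^G)^\perp\subset M$ for the coinvariant lattice.

\medskip

The proof in \cite{GHV,Huy} depends on two substantial pieces of lattice theory. The first is Nikulin's existence theory for lattices with given discriminant form \cite[Sec.\ 1.12]{Nikulin}. It is used in both directions, to embed the coinvariant lattice into ${\rm II}_{1,25}$ and into the Mukai lattice. The second is Conway's description of a Weyl chamber of ${\rm II}_{1,25}$, which rests on the theorem that $N$ has covering radius $\sqrt2$, see \cite[Ch.\ 23 \& 27]{CS}. Both also underlie Zheng's recent treatment \cite{Zheng} of the embedding into $N$.

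We need neither of them, and we do not use discriminant forms or the classification of Niemeier lattices. Instead of extracting the coinvariant lattice and embedding it elsewhere, we modify the unimodular lattice around it:
$$\text{Mukai lattice}\ \longleftrightarrow\ \text{Niemeier lattice}\ \longrightarrow\ \text{Leech lattice}.$$
For the first arrow, take an invariant definite sublattice of rank four and determinant $d$, multiply the form on its span by $1-4d$, and pass to an overlattice. This works in both directions. It is the only construction needed for ii) $\Rightarrow$ i), where it also removes the genericity arguments of \cite{GHV,Huy}.

The second arrow is Borcherds' proof of the \emph{existence} of the Leech lattice \cite{Bor}, which turns a Niemeier lattice into one with at most half as many roots. That argument is his. We observe that it is equivariant and that this suffices for Theorem \ref{thm:main}.

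There are related earlier results for both arrows. Cheng, Harrison, Volpato, and Zimet \cite{CHVZ} move group actions between the Mukai lattice and all Niemeier lattices by means of Nikulin's theory. For Niemeier lattices of type $A$, Mongardi \cite{Mongardi} transfers isometries to $N$ using the holy constructions of \cite[Ch.\ 24]{CS}.

\bigskip

\noindent
{\bf Outline.} Section \ref{sec:stab} translates i) into lattice theory. Here we follow \cite{Huy} and quote the same results on stability conditions. The two constructions occupy Sections \ref{sec:sign} and \ref{sec:roots}, and Section \ref{sec:proof} puts them together. Besides the uniqueness of $N$ and basic properties of simple roots, the lattice theory uses three textbook facts, each stated where it is needed. These are the classification of unimodular $\ZZ_p$-lattices for odd $p$, that of indefinite even unimodular lattices, and the modularity of theta series.

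\section{Stability conditions and positive four spaces}\label{sec:stab}

We recall why the symplectic stabilizer of a stability condition can be read off from cohomology.

\subsection{}
Let $X$ be a complex projective K3 surface. Its Mukai lattice $\wH(X,\ZZ)\simeq H^2(X,\ZZ)\oplus U$, where $U$ is the hyperbolic plane, is even and unimodular of signature $(4,20)$. The real and imaginary parts of a generator of $H^{2,0}(X)$ span a positive plane $P_X$, and the integral classes orthogonal to $P_X$ form the algebraic part $\wH^{1,1}(X,\ZZ)$.

Consider the set of all $Z\in\wH^{1,1}(X,\ZZ)\otimes\CC$ whose real and imaginary parts span a positive plane $P_Z$. It has two components, which are interchanged by complex conjugation. Let $\kp^+(X)$ be the one containing $\exp(i\alpha)$ for $\alpha$ ample. In terms of the positive four space $\Pi_Z:=P_X\oplus P_Z$, Bridgeland's period domain is
$$\kp_0^+(X)=\{Z\in\kp^+(X)\mid \Pi_Z^\perp\text{ contains no integral class of square }-2\}.$$
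Sending a stability condition to its central charge defines a map $\pi$ to $\wH^{1,1}(X,\ZZ)\otimes\CC$, which is compatible with the action of autoequivalences. Let $\Aut^{\rm o}$ be the group of autoequivalences preserving $\Stab(X)$, and let $\Aut^{\rm o}_0$ be the subgroup acting trivially on $\wH(X,\ZZ)$.

\begin{thm}\label{thm:BH} {\bf (Bridgeland, Hartmann)}\\
{\rm i)} The map $\pi$ sends $\Stab(X)$ onto $\kp_0^+(X)$, and $\Aut^{\rm o}_0$ acts simply transitively on each fibre of $\Stab(X)\to\kp_0^+(X)$.\\
{\rm ii)} Every Hodge isometry of $\wH(X,\ZZ)$ that preserves $\kp^+(X)$ is induced by an element of $\Aut^{\rm o}$.
\end{thm}

For i) see \cite[Thm.\ 1.1]{Br}, and for ii) see \cite[Prop.\ 7.9]{Hartmann}.

\subsection{}
The following consequence is contained in \cite[Prop.\ 1.4]{Huy}. We include its proof.

\begin{prop}\label{prop:lift}
Let $\sigma\in\Stab(X)$ and $Z=\pi(\sigma)$. The action on cohomology identifies $\Aut_s(\Db(X),\sigma)$ with the group of isometries of $\wH(X,\ZZ)$ that fix $\Pi_Z$ pointwise.
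\end{prop}

\begin{proof}
An element of $\Aut_s(\Db(X),\sigma)$ lies in $\Aut^{\rm o}$ and acts trivially on $P_X$ and on $P_Z$. Conversely, let $\varphi$ be an isometry fixing $\Pi_Z$ pointwise. It is a symplectic Hodge isometry, and it preserves $\kp^+(X)$ because it fixes $Z$. By Theorem \ref{thm:BH}, ii), its lifts to $\Aut^{\rm o}$ form a coset of $\Aut_0^{\rm o}$. Each of them sends $\sigma$ to a point over $Z$. So by Theorem \ref{thm:BH}, i), exactly one of them fixes $\sigma$.
\end{proof}

\section{Reversing the sign on a four space}\label{sec:sign}

The construction in this section passes between the signatures $(4,20)$ and $(0,24)$ without changing the underlying rational representation.

\subsection{}
Let $M$ be an even unimodular lattice, let $G\subset\OO(M)$ be a subgroup, and let $L\subset M^G$ be a positive or negative definite sublattice of rank four. We do not assume that $L$ is primitive. Decompose
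$$V:=M\otimes\QQ=(L\otimes\QQ)\oplus L^\perp$$
and denote the first component of $x\in V$ by $x_L$. Set $d:=\det L>0$ and $m:=4d-1$, and define a new $G$-invariant form on $V$ by
\begin{equation}\label{eq:form}
\langle x,y\rangle:=(x.y)-4d\,(x_L.y_L).
\end{equation}
The two summands of $V$ remain orthogonal. On $L\otimes\QQ$ the form is multiplied by $-m$, and on $L^\perp$ it is unchanged.

\begin{prop}\label{prop:sign}
There is a $G$-stable lattice $M'\subset V$ of full rank which is even and unimodular for $\langle~,~\rangle$ and satisfies
$$M'\cap L^\perp=M\cap L^\perp\quad\text{and}\quad M'_G=M_G.$$
\end{prop}

\begin{proof}
For $x,y\in M$ we have $x_L\in L^*$, hence $d\,x_L\in L$ and $d\,(x_L.y_L)=(d\,x_L.y)\in\ZZ$. So $\langle~,~\rangle$ is integral and even on $M$. Its determinant is $\pm m^4$, and we look for an even overlattice of index $m^2$.

For an odd prime $p$, a unimodular $\ZZ_p$-lattice is determined by its rank and its determinant modulo squares of units \cite[92:1]{OM}. Now $m$ is odd and $4d\equiv1 \bmod m$, so $d$ is the square of a unit in $\ZZ_p$ for every $p\mid m$. For these primes, $L\otimes\ZZ_p\simeq U^{\oplus2}\otimes\ZZ_p$. The Chinese remainder theorem then gives
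$$L/mL\simeq U^{\oplus 2}\otimes\ZZ/m\ZZ.$$
Take one standard isotropic generator from each copy of $U$, and let $K\subset L$ be the preimage of their span. Then $[K:mL]=m^2$ and $(K.K)\subset m\ZZ$. We put
$$M':=M+\tfrac1mK.$$
This lattice is $G$-stable, as $G$ fixes $K$ pointwise. For $x\in M$ and $k,k'\in K$, the numbers
$$\langle k/m,x\rangle=-(k.x)\quad\text{and}\quad\langle k/m,k'/m\rangle=-(k.k')/m$$
are integers. The second one is even for $k=k'$, because $m$ is odd. Thus $M'$ is even.

Next, note that
\begin{equation}\label{eq:coprime}
L^*\cap\tfrac1mL=L,
\end{equation}
since any $y$ in the intersection satisfies $y=4d\,y-m\,y\in L$. It follows that $M\cap\frac1mK=L$. Hence $[M':M]=m^2$, and $M'$ is unimodular.

If $x+k/m\in M'$ lies in $L^\perp$, then $k/m=-x_L\in L^*$, and so $k/m\in L\subset M$ by (\ref{eq:coprime}). This proves $M'\cap L^\perp=M\cap L^\perp$. Finally, $V^G=(L\otimes\QQ)\oplus(L^\perp)^G$. So $M_G$ and $M'_G$ both consist of the vectors in $M\cap L^\perp$ that are orthogonal to $(L^\perp)^G$.
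\end{proof}

\section{Removing the roots of a Niemeier lattice}\label{sec:roots}

This section is devoted to the following equivariant version of Borcherds' construction. Groups always act trivially on the summand $U$.

\begin{prop}\label{prop:Leech}
Let $M$ be a Niemeier lattice and $G\subset\OO(M)$ a subgroup such that $M_G$ contains no root. Then there exist an embedding $G\hookrightarrow\OO(N)$ and a $G$-equivariant isometry $M\oplus U\simeq N\oplus U$. In particular, $M_G\simeq N_G$ and $\rk M^G=\rk N^G$.
\end{prop}

The two lemmas below do not involve $G$. They are due to Venkov \cite[Ch.\ 18]{CS} and Borcherds \cite{Bor}, and we give complete proofs.

\subsection{}\label{sec:Weyl}
Let $M$ be a Niemeier lattice with set of roots $R$, and put $h=h(M):=|R|/24$. Fix $x\in M\otimes\RR$. The polynomial $f(y)=(x.y)^2-(x)^2(y)^2/24$ is harmonic of degree two. By Hecke's theorem \cite[Ch.\ 3]{Ebeling}, the series $\sum_{y\in M}f(y)q^{(y)^2/2}$ is therefore a cusp form of weight $14$ for ${\rm SL}_2(\ZZ)$. Every such form is zero, and the coefficient of $q$ yields Venkov's identity
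\begin{equation}\label{eq:Venkov}
\sum_{\alpha\in R}(\alpha.x)^2=2h\,(x)^2.
\end{equation}

Suppose $R\ne\emptyset$. A vector $v\in M\otimes\RR$ orthogonal to no root defines a set of positive roots $R_+:=\{\alpha\in R\mid(\alpha.v)>0\}$ and a Weyl vector $\rho:=\frac12\sum_{\alpha\in R_+}\alpha$. Recall that every $\alpha\in R_+$ is a sum of simple roots, and that the number of summands, its height, is $(\rho.\alpha)$. From (\ref{eq:Venkov}) we obtain
\begin{equation}\label{eq:key}
h\,(x)^2-2(\rho.x)=\sum_{\alpha\in R_+}(\alpha.x)\big((\alpha.x)-1\big)\in2\ZZ_{\geq0}\quad\text{for all }x\in M.
\end{equation}

\begin{lem}\label{lem:rho}
The maximal height of a root is $h-1$. Moreover, $\rho\in M$ and $(\rho)^2=2h(h+1)$.
\end{lem}

\begin{proof}
Let $\theta\in R_+$ have maximal height, and let $\alpha\ne\theta$ be a positive root. Then $(\alpha.\theta)\in\{0,1\}$, for otherwise $\alpha+\theta$ would be a higher root. So (\ref{eq:key}) for $x=\theta$ reads $2h-2(\rho.\theta)=2$, which is the first assertion. In particular, $h$ is an integer. Then (\ref{eq:key}) shows $(\rho.x)\in\ZZ$ for all $x\in M$, i.e.\ $\rho\in M^*=M$.

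The last assertion is a case of the Freudenthal--de Vries formula and can be checked by counting. In $4(\rho)^2=\sum_{\alpha,\beta\in R_+}(\alpha.\beta)$, the $12h$ diagonal terms contribute $24h$. The other non-zero terms are $\pm1$, and by (\ref{eq:Venkov}) there are $2h-4$ of them for each $\alpha$. Each such pair $(\alpha,\beta)$ spans a lattice $A_2$, whose three positive roots have mutual products $1,1,-1$. So these $12h(2h-4)$ terms fall into groups of six, each with sum $2$. Altogether,
$$4(\rho)^2=24h+4h(2h-4)=8h(h+1).$$
\end{proof}

\subsection{}\label{sec:half}
Keep the assumption $R\neq\emptyset$. Write the elements of $M\oplus U$ as $(x,a,b)$ with $x\in M$ and $a,b\in\ZZ$, the square being $(x)^2-2ab$. Consider
$$w:=(\rho,h,h+1)\quad\text{and}\quad u:=(0,1,-1).$$
By Lemma \ref{lem:rho}, $w$ is integral and isotropic. Since $(u)^2=2$ and $(u.w)=-1$, the two vectors span a copy of $U$. Its orthogonal complement $M_1$ is thus again a Niemeier lattice, and
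\begin{equation}\label{eq:split}
M\oplus U=M_1\oplus(\ZZ u+\ZZ w).
\end{equation}

\begin{lem}\label{lem:half}
One has $h(M_1)\leq h/2$.
\end{lem}

\begin{proof}
Let $(x,a,b)$ be a vector of square $2$ orthogonal to $w$, so that
$$(x)^2=2+2ab\quad\text{and}\quad(\rho.x)=a(h+1)+bh.$$
We claim that $a\ne0,\pm1$. If $a=0$, then $x$ is a root with $(\rho.x)$ divisible by $h$, whereas $0<|(\rho.x)|<h$ by Lemma \ref{lem:rho}. If $a=1$, then $h\,(x)^2-2(\rho.x)=-2$, contradicting (\ref{eq:key}). The case $a=-1$ follows by changing the sign of the vector.

As $M_1$ is unimodular, the coordinate $a$ is given on $M_1$ by pairing with some $\xi_0\in M_1$. Let $\xi$ be a shortest vector in $\xi_0+hM_1$, and let $\alpha$ be a root of $M_1$. The claim, applied to the vectors $\alpha+kw$ with $k\in\ZZ$, gives $(\xi.\alpha)\not\equiv0,\pm1 \bmod h$. On the other hand, $(\xi\pm h\alpha)^2\geq(\xi)^2$ gives $|(\xi.\alpha)|\leq h$. Hence
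$$2\leq|(\xi.\alpha)|\leq h-2.$$

If $M_1$ has no roots, there is nothing to prove. Otherwise, use $\xi$ to define its positive roots. By Lemma \ref{lem:rho}, some root $\theta$ of $M_1$ is a sum of $h(M_1)-1$ simple roots. Therefore $2(h(M_1)-1)\leq(\xi.\theta)\leq h-2$.
\end{proof}

\subsection{}
We now bring in the group.

\begin{proof}[Proof of Proposition \ref{prop:Leech}]
We use induction on the number of roots. If there are none, then $M\simeq N$. Otherwise, as none of the finitely many roots is orthogonal to $M^G$, the vector $v$ in Section \ref{sec:Weyl} can be chosen in $M^G\otimes\RR$. Then $G$ preserves $R_+$, so it fixes $\rho$ and $w$. It also fixes $u\in U$.

Thus $G$ acts on $M_1$, and (\ref{eq:split}) is an equivariant isometry $M\oplus U\simeq M_1\oplus U$. In particular, the action on $M_1$ is faithful, and $(M_1)_G=(M\oplus U)_G=M_G$ contains no root. By Lemma \ref{lem:half}, the induction hypothesis applies to $M_1$.
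\end{proof}

\begin{remark}
It is known that $M_1$ is already the Leech lattice, see \cite{Bor} and \cite[Ch.\ 26]{CS}. The induction lets us do without this deeper fact.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Both implications come from Proposition \ref{prop:sign}, applied once to the Mukai lattice and once to the Leech lattice.

\subsection{}
Assume $G\subset\Aut_s(\Db(X),\sigma)$, and set $\Lambda:=\wH(X,\ZZ)$ and $Z:=\pi(\sigma)\in\kp_0^+(X)$. By Proposition \ref{prop:lift}, $G$ acts faithfully on $\Lambda$ and
$$\Pi_Z\subset(\Lambda\otimes\RR)^G=\Lambda^G\otimes\RR.$$
So $\Lambda_G\subset\Pi_Z^\perp$ contains no class of square $-2$. Approximating a basis of $\Pi_Z$ by vectors in $\Lambda^G\otimes\QQ$ and clearing denominators, we find a positive definite sublattice $L\subset\Lambda^G$ of rank four.

Proposition \ref{prop:sign} turns $\Lambda$ into an even unimodular lattice $\Lambda'$ of signature $(0,24)$. Hence $M:=\Lambda'(-1)$ is a Niemeier lattice with a faithful action of $G$, such that $\rk M^G\geq4$ and $M_G=\Lambda_G(-1)$ contains no root. Proposition \ref{prop:Leech} now yields $G\hookrightarrow\Co_0$ with $\rk N^G\geq4$.

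\subsection{}
Conversely, assume $G\subset\OO(N)$ with $\rk N^G\geq4$. Apply Proposition \ref{prop:sign} to $N(-1)$ and any sublattice $L\subset N(-1)^G$ of rank four. The result is an even unimodular lattice $\Lambda$ of signature $(4,20)$ on which $G$ acts faithfully, fixing the positive four space $\Pi:=L\otimes\RR$ pointwise. Moreover, $\Lambda\cap\Pi^\perp$ is a sublattice of $N(-1)$ and so contains no class of square $-2$.

As in \cite[Sec.\ 3.2]{Huy}, we realize $\Pi$ on a K3 surface of Picard number $20$. An indefinite even unimodular lattice is determined by its signature \cite[Ch.\ V]{Serre}. We may therefore write $\Lambda=\Lambda_0\oplus U$, where $\Lambda_0$ is the K3 lattice. The subspace $\Pi\cap(\Lambda_0\otimes\RR)$ is rational of dimension at least two, so it contains a rational positive plane $P$.

By the surjectivity of the period map \cite[Ch.\ 7]{HuyK3}, every positive plane in $\Lambda_0\otimes\RR$ is the plane $P_X$ of a marked K3 surface $X$. Choose $X$ with $P_X=P$ and extend the marking to $\wH(X,\ZZ)\simeq\Lambda$. Since $P$ is rational, ${\rm NS}(X)=P^\perp\cap\Lambda_0$ has signature $(1,19)$. It thus contains a class of positive square, and $X$ is projective.

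Let $e,f$ be a rational basis of the orthogonal complement of $P$ in $\Pi$. One of the two conjugate vectors $e\pm if$ lies in $\kp^+(X)$. Call it $Z$. Then $\Pi_Z=\Pi$, and hence $Z\in\kp_0^+(X)$. By Theorem \ref{thm:BH}, there is a $\sigma\in\Stab(X)$ with $\pi(\sigma)=Z$, and Proposition \ref{prop:lift} gives $G\hookrightarrow\Aut_s(\Db(X),\sigma)$.\qed

\begin{remark}
Neither construction alters the coinvariant lattice. So in both directions we also obtain a $G$-equivariant isometry
$$\wH(X,\ZZ)_G\simeq N_G(-1).$$
In particular, $\wH(X,\ZZ)_G(-1)$ embeds primitively into $N$. Primitivity is not needed for Theorem \ref{thm:main}. It is asserted in \cite{GHV,Huy}, but Marquand and Muller \cite{MM} noticed that the argument of \cite{GHV} does not establish it. They gave a computer-assisted proof, and Zheng \cite{Zheng} gave a conceptual one by choosing a suitable Conway chamber. The vector $u$ in Section \ref{sec:half} plays the part of the invariant Leech root in Zheng's argument.
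\end{remark}

\end{document}
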